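\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{constructionlemma}[theorem]{Construction Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\m}{\mathfrak m}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cK}{\mathcal K}
\newcommand{\yy}{\mathbf y}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\title[Almost Mathematics and Coherence]{Almost Mathematics, Completeness, and Coherence Properties of Witt Vector Rings}
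\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a perfect valuation ring of characteristic $p$ with maximal
ideal $\m$, and let $A=W(V)$. We prove that the multiplication map
$W(\m)\otimes_AW(\m)\to W(\m)$ is an isomorphism, also in the derived
sense, and that $A[1/p]$ is coherent if and only if $A$ is coherent. This
answers two questions of Kedlaya. Both results follow from the fact that
the derived tensor product with $W(V/\m)$ preserves derived
$p$-completeness. We extend this fact to the quotient of any perfect ring by
the radical of a finitely generated ideal. When $V$ has rank one, we also
show that $A$ is almost coherent with respect to $W(\m)$, so that its
local rings are coherent at all but at most two primes. The main tool is
an almost lifting theorem for generators, proved by a Euclidean algorithm
for two sparse series.
\end{abstract}

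\maketitle

\section{Introduction}

\subsection{Background and history}

Let $V$ be a perfect valuation ring of characteristic $p$ which is not a
field. Write $K$ for its fraction field, $v$ for its valuation, $\m$ for
its maximal ideal and $k$ for its residue field, and put
\[
A=W(V),\qquad \MM=W(\m)=\ker\bigl(A\to W(k)\bigr).
\]
If $K$ is complete of rank one, then $A$ is Fontaine's ring $A_{\inf}$.
Almost mathematics over $V$ rests on the identity $\m\otimes_V\m=\m$. Its
analogue over $A$ is not formal, because the infinitely many coordinates
of an element of $\MM$ may have no common divisor in $\m$.

With a view to applying the almost ring theory of Gabber--Ramero
\cite{GR} to $A$, Kedlaya asked whether multiplication
$\MM\otimes_A\MM\to\MM$ is an isomorphism \cite[Remark~1.4]{Kedlaya}. He
left even its surjectivity open, and he recorded an example of Scholze
that points in the negative direction: if $v(K^\times)=\QQ$, some element of
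$\MM$ is not a product of two elements of $\MM$
\cite[Example~1.5]{Kedlaya}. In integral $p$-adic Hodge theory \cite{BMS}
the question has been bypassed by working with Witt vectors of finite
length or with derived complete modules; see \cite[Section~3]{Bhatt},
\cite{Morrow} and \cite[Lemma~3.17]{CK}.

A second question concerns coherence. Kedlaya proved that $A$ is not
coherent unless the value group is isomorphic to $\RR$
\cite[Theorem~1.2]{Kedlaya}. He then asked what happens for the value
group $\RR$, and whether $A[1/p]$ is coherent
\cite[Remark~1.3]{Kedlaya}. Wang settled the first point for complete
fields: if $K$ is complete and $v(K^\times)=\RR$, then $A$ is coherent
precisely when $K$ is spherically complete \cite[Theorem~1.1(ii)]{Wang}.
For power series rings, Aouichaoui--Jones--Wang have since removed the
completeness hypothesis. They also showed that, in rank one, $V[[X]]$ and
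$V[[X]][1/X]$ have weak dimension greater than two whenever $V[[X]]$ is
not coherent \cite[Theorem~A]{AJW}. These results do not decide the
coherence of $A[1/p]$.

\subsection{Main results}

We answer both of the remaining questions, for every $V$. The first has a
positive answer, which extends well beyond valuation rings. None of the
tensor products in this paper is completed.

\begin{theorem}\label{thm:almost}
Let $R$ be a perfect $\FF_p$-algebra and let $I\subseteq R$ be an ideal.
Assume either that $R$ is a valuation ring with maximal ideal $I$, or that
$I$ is the radical of a finitely generated ideal.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item If a complex $C$ of $W(R)$-modules is derived $p$-complete, then so
is $W(R/I)\Lotimes_{W(R)}C$.
\item For every perfect $R$-algebra $S$, the natural map
$W(R/I)\Lotimes_{W(R)}W(S)\to W(S/IS)$ is an isomorphism.
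\item Multiplication $W(I)\Lotimes_{W(R)}W(I)\to W(I)$ is an isomorphism.
In particular,
\[
W(I)^2=W(I)\qquad\text{and}\qquad W(I)\otimes_{W(R)}W(I)\cong W(I).
\]
\end{enumerate}
\end{theorem}

The second theorem locates the failure of coherence at the prime $\MM$.

\begin{theorem}\label{thm:coherence}
Let $V$, $A$ and $\MM$ be as above.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item If one of the rings $A$, $A[1/p]$ and $A_{\MM}$ is coherent, then
all three are.
\item Suppose that $V$ has rank one. Let $\cK$ be the kernel of a linear
map $A^m\to A^n$, and let $\mathfrak a\subseteq\MM$ be a finitely generated
ideal. Then $\mathfrak a\cK$ lies in a submodule of $\cK$ generated by $2m$
elements. In particular, $A[1/f]$ is coherent for every $f\in\MM$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:almost}(iii) answers the question in
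\cite[Remark~1.4]{Kedlaya}. In fact, every element of $\MM$ is a sum of two
products of elements of $\MM$ (Corollary~\ref{cor:scalar}), which is optimal
by Scholze's example. The theorem also applies to
$R^{\circ\circ}\subseteq R^+$ for every perfectoid Tate pair $(R,R^+)$ of
characteristic $p$, since $R^{\circ\circ}$ is the radical of the ideal
generated by a pseudo-uniformizer.

Theorem~\ref{thm:coherence}(i) answers the question on $A[1/p]$ in
\cite[Remark~1.3]{Kedlaya}. Together with the theorems of Kedlaya and Wang
quoted above, it shows that for a perfectoid field $K$ of characteristic
$p$ the ring $A_{\inf}[1/p]$ is coherent if and only if $K$ is spherically
complete with value group $\RR$. Thus $A_{\inf}[1/p]$ is not coherent for
$K=\mathbf C_p^\flat$. By contrast, part~(ii) says that $A_{\inf}$ is almost
coherent with respect to $\MM$ for every perfectoid field.
\end{remark}

\subsection{Strategy and organization}

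Our coherence results use the final step of Wang's kernel lifting \cite[Section~3]{Wang}. The
kernel of a matrix over $A$ is $p$-saturated and complete, so finitely many
generators of its reduction, a submodule of $V^m$, lift to generators of
the kernel. Wang's hypotheses on $K$ serve to make this reduction finitely
generated. For an arbitrary field of rank one, the reduction is still
finitely generated up to any prescribed factor $y\in\m$, but the generators
depend on $y$. We let $y$ run through a sequence with rapidly decreasing
valuations; sequences of this kind are used in \cite[Sections~4--6]{Wang}
to obstruct finite generation. We then assemble the generators of even
index and those of odd index into two series, and show by a Euclidean
algorithm that these two series suffice. For the module $A$ itself, the
outcome is a corona-type statement in the spirit of van der Put's theorem
\cite{vdP}, which we do not use.

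Section~\ref{sec:prelim} contains the preliminary lemmas, and
Section~\ref{sec:lifting} proves the almost lifting theorem.
Section~\ref{sec:valuation} deduces Theorem~\ref{thm:almost}(i) for
valuation rings, and Section~\ref{sec:perfect} completes the proof of
Theorem~\ref{thm:almost}. Section~\ref{sec:coherence} proves
Theorem~\ref{thm:coherence}.

\section{Sparse sequences and \texorpdfstring{$p$}{p}-saturated submodules}
\label{sec:prelim}

We first fix conventions, and then record the elementary facts on sequences
in $\m$ and on reduction modulo $p$ that are needed later.

Rings are commutative. A module is \emph{complete} if it is $p$-adically
complete and separated, and a bar denotes reduction modulo $p$. A submodule
$N\subseteq M$ is \emph{$p$-saturated} if $px\in N$ implies $x\in N$ for
$x\in M$. A ring is coherent if and only if every finite matrix over it has
finitely generated kernel \cite[Tag~05CU]{Stacks}. This property passes to
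localizations.

For a perfect ring $R$, each element of $W(R)$ has a unique expansion
$\sum_{n\geq0}p^n[x_n]$ with \emph{coordinates} $x_n\in R$. If $I$ is a
radical ideal, then $W(I)=\ker(W(R)\to W(R/I))$ consists of the elements
whose coordinates lie in $I$. The ring $A$ is a local domain, and $\MM$ is a
prime ideal which is complete as an $A$-module.

Derived completeness always refers to $p$. We use the following standard
facts \cite[Tag~091N]{Stacks}.
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=3em,itemsep=2pt,topsep=3pt]
\item Derived complete complexes are closed under cones and direct
summands. A complex is derived complete if and only if its cohomology
modules are. Kernels, images and cokernels of maps between derived complete
modules are derived complete.
\item A module is complete if and only if it is derived complete and
$p$-adically separated. The derived completion of a complex of
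$p$-torsion-free modules is its termwise completion.
\item A map of derived complete complexes is an isomorphism if it becomes
one after applying $-\Lotimes_{\ZZ}\FF_p$. A derived complete module $M$
with $M=pM$ is zero.
\end{enumerate}

Call a sequence $\yy=(y_n)_{n\geq0}$ of nonzero elements of $\m$
\emph{sparse} if
\[
y_{n+1}^5\mid y_n\qquad(n\geq0).
\]

\begin{lemma}\label{lem:sparse}
Let $\Sigma_0,\Sigma_1,\ldots$ be finite subsets of $\m$. There is a sparse
sequence $\yy$ such that $y_n^6$ divides every element of $\Sigma_n$, for
all $n$. If $\m$ is countably generated, then $\yy$ can be chosen to
generate $\m$.
\end{lemma}

\begin{proof}
Pick $0\neq y_{-1}\in\m$. Recursively, let $y_n$ be the $p^3$-th root of an
element of least valuation in $\Sigma_n\cup\{y_{n-1}\}$. Since $p^3>6$,
this sequence has the required properties. For the last assertion, first
add to $\Sigma_n$ the $n$-th member of a generating sequence of $\m$.
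\end{proof}

A \emph{completed free} $A$-module is the $p$-adic completion of a free
module $A^{(\Lambda)}$. Its elements are the families
$(a_\lambda)_{\lambda\in\Lambda}$ in $A$ such that, for each $n$, all but
finitely many $a_\lambda$ lie in $p^nA$. The next lemma is a module form of
\cite[Lemma~2.3]{Wang}.

\begin{lemma}\label{lem:saturation}
Let $M$ be a completed free $A$-module, and let $g\in A$ satisfy
$\bar g\neq0$.

\noindent\textup{(i)} Multiplication by $g$ is injective on $M$, and $gM$
is $p$-saturated.

\noindent\textup{(ii)} If $L\subseteq M$ is $p$-saturated and
$gM\subseteq L\subseteq gM+pM$, then $L=gM$.
\end{lemma}

\begin{proof}
Since $\overline M$ is a free $V$-module, $gx\in pM$ implies $x\in pM$. As
$M$ is $p$-torsion-free and separated, this gives (i). In (ii), saturation
yields $L=gM+pL$. Applying this repeatedly to $x\in L$, we find $x_i\in M$
with $x\equiv g\sum_{i<n}p^ix_i\pmod{p^nM}$ for all $n$. Hence
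$x=g\sum_{i\geq0}p^ix_i$.
\end{proof}

The following observation is the final step of the kernel lifting in
\cite[proof of Theorem~3.1]{Wang}.

\begin{lemma}\label{lem:kernel}
The kernel $\cK$ of a linear map $A^m\to A^n$ is complete, and
$\overline{\cK}=\cK/p\cK$ embeds in $V^m$. If $\overline{\cK}$ is finitely
generated, then so is $\cK$.
\end{lemma}

\begin{proof}
Because $A^n$ is $p$-torsion-free and separated, $\cK$ is $p$-saturated and
closed in $A^m$. Thus $\cK\cap p^jA^m=p^j\cK$ for all $j$, which gives the
first two assertions. Lifts of finitely many generators of $\overline{\cK}$
generate $\cK$ by successive approximation.
\end{proof}

\begin{lemma}\label{lem:submodules}
Let $L\subseteq V^m$ be a submodule, and put $\rho=\dim_K(L\otimes_VK)$.

\noindent\textup{(i)} One has $\dim_k(L\otimes_Vk)\leq\rho$, with equality
only if $L$ is free of rank $\rho$.

\noindent\textup{(ii)} If $V$ has rank one and $y\in\m$, then $yL$ lies in
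a submodule of $L$ generated by $m$ elements.
\end{lemma}

\begin{proof}
Part (i) is \cite[Lemma~2.4]{Kedlaya}, which is taken from
\cite[Lemma~14.2.3]{SW}. For (ii), use induction on $m$, the cases $m=0$
and $y=0$ being trivial. Let $\mathfrak b\subseteq V$ be the image of $L$
under the last projection, and put $z=y^{1/p}$. Since $v$ is real valued,
we can choose $b\in\mathfrak b$ with $z\mathfrak b\subseteq bV$: if
$\mathfrak b\neq0$, take $v(b)<\inf v(\mathfrak b)+v(z)$. If $e\in L$ lifts
$b$, then $zL\subseteq Ve+(L\cap V^{m-1})$. Now apply the induction
hypothesis to $L\cap V^{m-1}$ and $y/z\in\m$.
\end{proof}

\section{Almost lifting of generators}\label{sec:lifting}

Let $M$ be a complete $A$-module, let $r\geq1$, and let $0\neq y\in\m$. Call
a linear map $E\colon A^r\to M$ \emph{$y$-surjective} if
$[y]M\subseteq E(A^r)+pM$.

\begin{theorem}\label{thm:lifting}
Let $\yy$ be a sparse sequence, and for each $n\geq0$ let
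$E_n\colon A^r\to M$ be $y_n$-surjective. Put
\[
G=\sum_{j\geq0}p^j[y_{2j}]E_{2j},\qquad
H=\sum_{j\geq0}p^j[y_{2j+1}]E_{2j+1},\qquad
N=G(A^r)+H(A^r).
\]
Then
\begin{equation}\label{eq:lifting}
p^n[y_n]^5M\subseteq N\qquad(n\geq0).
\end{equation}
Moreover, $N$ contains every sum $\sum_{n\geq0}p^{2n}[y_n]^5m_n$ with
$m_n\in M$.
\end{theorem}

The proof requires two preparations. Since $A^r$ is free, a map $E$ is
$y$-surjective if and only if every linear map $D\colon A^r\to M$ satisfies
\begin{equation}\label{eq:division}
[y]D=EC+pD'
\end{equation}
for some $r\times r$ matrix $C$ over $A$ and some linear map
$D'\colon A^r\to M$.

\begin{lemma}\label{lem:perturb}
Let $E$ be $y$-surjective, let $D\colon A^r\to M$ be linear, and let
$s\in V$ satisfy $v(s)>v(y)$. Then $E+[s]D$ is $y$-surjective.
\end{lemma}

\begin{proof}
By \eqref{eq:division},
\[
E+[s]D=E\bigl(1+[s/y]C\bigr)+p[s/y]D'.
\]
The matrix $1+[s/y]C$ is invertible, because $[s/y]$ lies in the maximal
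ideal of $A$. Hence $E+[s]D$ and $E$ have the same image in $\overline M$.
\end{proof}

Say that a linear map $A^r\to M$ has \emph{type $n$} if it can be written as
\[
\sum_{j\geq0}p^j[y_{n+2j}]F_j,
\qquad\text{with each $F_j$ a $y_{n+2j}$-surjective map.}
\]
Thus $G$ has type $0$ and $H$ has type $1$. A map of type $n$ is the same as
a sum $[y_n]F+pG'$, where $F$ is $y_n$-surjective and $G'$ has type $n+2$.

\begin{constructionlemma}[Euclidean algorithm]\label{constr:euclid}
There are maps $G_n$ of type $n$ and $r\times r$ matrices $Q_n$ over $A$
such that $G_0=G$, $G_1=H$, and
\begin{equation}\label{eq:euclid}
G_n=G_{n+1}Q_n+pG_{n+2}\qquad(n\geq0).
\end{equation}
\end{constructionlemma}

\begin{proof}
Suppose that $G_n$ and $G_{n+1}$ have been constructed, and write
\[
G_n=[y_n]F+pG',\qquad G_{n+1}=[y_{n+1}]F^*+pG'',
\]
where $G'$ has type $n+2$ and $F^*$ is $y_{n+1}$-surjective. By
\eqref{eq:division}, there are $C$ and $D$ with $[y_{n+1}]F=F^*C+pD$. Put
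\[
q=y_n/y_{n+1}^2\in V,\qquad Q_n=[q]C.
\]
Then
\begin{align*}
G_{n+1}Q_n
&=[qy_{n+1}]\bigl([y_{n+1}]F-pD\bigr)+p[q]G''C\\
&=[y_n]F-p[q]D_1,
\end{align*}
where $D_1=[y_{n+1}]D-G''C$. So \eqref{eq:euclid} holds with
$G_{n+2}=G'+[q]D_1$.

It remains to check the type of $G_{n+2}$. An expansion of $G'$ begins with
a term $[y_{n+2}]F'$, where $F'$ is $y_{n+2}$-surjective. Adding $[q]D_1$
replaces $F'$ by $F'+[q/y_{n+2}]D_1$ and leaves the other terms unchanged.
Sparseness gives $v(q)\geq3v(y_{n+1})>2v(y_{n+2})$, so the new map is
$y_{n+2}$-surjective by Lemma~\ref{lem:perturb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
We first note that
\begin{equation}\label{eq:sums}
\sum_{j\geq0}p^jx_j\in N\qquad\text{whenever all $x_j\in N$.}
\end{equation}
Indeed, write $x_j=G(a_j)+H(b_j)$. The sum then equals
$G(\sum_jp^ja_j)+H(\sum_jp^jb_j)$.

Multiplying \eqref{eq:euclid} by $p^{n+1}$ and using induction, we obtain
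\begin{equation}\label{eq:remainders}
p^nG_n(A^r)\subseteq N\qquad(n\geq0).
\end{equation}
Modulo $p$, the map $G_n$ is $[y_n]$ times a $y_n$-surjective map. Hence
$[y_n]^2M\subseteq G_n(A^r)+pM$. Using this twice, and then using
$y_{n+1}^5\mid y_n$, we get
\begin{align*}
[y_n]^5M&\subseteq G_n(A^r)+p[y_n]^3M\\
&\subseteq G_n(A^r)+p^2[y_n]M\\
&\subseteq G_n(A^r)+p^2[y_{n+1}]^5M.
\end{align*}
Fix $n$ and $x\in M$. Iterating the last inclusion gives $a_j\in A^r$ with
\[
[y_n]^5x=\sum_{j\geq0}p^{2j}G_{n+j}(a_j).
\]
Therefore
\[
p^n[y_n]^5x=\sum_{j\geq0}p^j\cdot p^{n+j}G_{n+j}(a_j),
\]
which belongs to $N$ by \eqref{eq:remainders} and \eqref{eq:sums}. This
proves \eqref{eq:lifting}. The final assertion follows by applying
\eqref{eq:sums} to the elements $p^n[y_n]^5m_n$.
\end{proof}

For a sparse sequence $\yy$, define two elements of $\MM$ by
\[
g_{\yy}=\sum_{j\geq0}p^j[y_{2j}],\qquad
h_{\yy}=\sum_{j\geq0}p^j[y_{2j+1}].
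\]

\begin{corollary}\label{cor:scalar}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item For every sparse $\yy$ and every $n$, one has
$p^n[y_n]^5\in(g_{\yy},h_{\yy})$.
\item If $M$ is complete and $m_n\in M$, then
$\sum_np^{2n}[y_n]^5m_n\in g_{\yy}M+h_{\yy}M$.
\item Every finite subset of $\MM$ lies in $g_{\yy}\MM+h_{\yy}\MM$ for some
sparse $\yy$. If $\m$ is countably generated, then $\yy$ can be chosen to
generate $\m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem~\ref{thm:lifting} for $M=A$, $r=1$ and
$E_n=\mathrm{id}$. For (ii), write $p^n[y_n]^5=a_ng_{\yy}+b_nh_{\yy}$. The
given sum is then $g_{\yy}\sum_np^na_nm_n+h_{\yy}\sum_np^nb_nm_n$.

For (iii), use Lemma~\ref{lem:sparse} to choose $\yy$ such that, for each
of the given elements $f=\sum_np^n[x_n]$, the coordinates $x_{2n}$ and
$x_{2n+1}$ are divisible by $y_n^6$. Then
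\begin{equation}\label{eq:expansion}
f=\sum_{n\geq0}p^{2n}[y_n]^5c_n,\qquad
c_n=[x_{2n}/y_n^5]+p[x_{2n+1}/y_n^5]\in\MM.
\end{equation}
Now apply (ii) to the complete module $M=\MM$.
\end{proof}

\section{Completeness over valuation rings}\label{sec:valuation}

We now show that $\MM$ is a directed union of complete intersection ideals,
and use this to compute tensor products with $W(k)$.

\begin{theorem}\label{thm:valuation}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item If a complex $C$ of $A$-modules is derived complete, then so is
$W(k)\Lotimes_AC$.
\item The flat dimension of $W(k)$ over $A$ is $2$ if $\m$ is countably
generated, and is $1$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:regular}
Let $\yy$ be a sparse sequence that generates $\m$. Then $g_{\yy},h_{\yy}$
is a regular sequence on every nonzero completed free $A$-module $M$.
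\end{proposition}

\begin{proof}
Write $g=g_{\yy}$ and $h=h_{\yy}$, so that $\bar g=y_0$. By
Lemma~\ref{lem:saturation}(i), the element $g$ acts injectively on $M$, and
\[
L=\{x\in M\mid hx\in gM\}
\]
is $p$-saturated. We must show that $L=gM$.

Let $x\in L$. Corollary~\ref{cor:scalar}(i) gives $p^n[y_n]^5x\in gM$, and
saturation of $gM$ then gives $[y_n]^5x\in gM$. Hence each entry $c\in V$ of
$\bar x$ satisfies $y_n^5c\in y_0V$ for all $n$. Suppose that
$c\notin y_0V$. Then $y_0/c$ lies in $\m$ and divides every $y_n^5$. Since
$\yy$ generates $\m$, some $y_n$ divides $y_0/c$. It follows that
$y_n\mid y_{n+2}^5$, which contradicts $v(y_n)\geq25v(y_{n+2})>0$.

Thus $L\subseteq gM+pM$, and Lemma~\ref{lem:saturation}(ii) applies.
Finally, $(g,h)M\neq M$ because $M$ surjects onto $k$.
\end{proof}

\begin{proposition}\label{prop:free}
Let $M$ be the completion of $A^{(\Lambda)}$. Then $\Tor_i^A(W(k),M)=0$ for
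$i>0$, and $W(k)\otimes_AM$ is the completion of $W(k)^{(\Lambda)}$.
\end{proposition}

\begin{proof}
We may assume that $M\neq0$. Define a family $\mathcal J$ of subideals of
$\MM$ as follows. If $\m$ is countably generated, take the ideals
$(g_{\yy},h_{\yy})$ with $\yy$ sparse and generating $\m$. Otherwise, take
the ideals $([t])$ with $0\neq t\in\m$.

Every finite subset of $\MM$ lies in a member of $\mathcal J$. In the first
case this is Corollary~\ref{cor:scalar}(iii). In the second case, a countable
subset of $\m$ does not generate $\m$, so it has a nonzero common divisor
$t\in\m$; apply this to the coordinates of the given elements. As the members
of $\mathcal J$ are finitely generated, the family is directed, and
\begin{equation}\label{eq:colimit}
W(k)=\varinjlim_{J\in\mathcal J}A/J.
\end{equation}
By Proposition~\ref{prop:regular} and Lemma~\ref{lem:saturation}(i), each
$J\in\mathcal J$ is generated by a sequence that is regular on both $A$ and
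$M$. The Koszul resolution therefore gives $\Tor_i^A(A/J,M)=0$ for $i>0$.
Passing to the colimit proves the first assertion.

The natural map from $M$ to the completion of $W(k)^{(\Lambda)}$ is
surjective, as one sees by lifting coordinates. Its kernel consists of the
families $x=(a_\lambda)\in M$ with all $a_\lambda\in\MM$, and we must show
that such an $x$ lies in $\MM M$. Write
$a_\lambda=\sum_np^n[x_{\lambda,n}]$. For fixed $n$, only finitely many
$x_{\lambda,n}$ are nonzero. By Lemma~\ref{lem:sparse}, there is a sparse
$\yy$ such that $y_n^6$ divides all $x_{\lambda,2n}$ and
$x_{\lambda,2n+1}$. Applying \eqref{eq:expansion} to each $a_\lambda$ gives
\[
x=\sum_{n\geq0}p^{2n}[y_n]^5m_n,
\]
where each $m_n\in M$ has finite support. By
Corollary~\ref{cor:scalar}(ii), $x\in g_{\yy}M+h_{\yy}M\subseteq\MM M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valuation}]
Put $d=2$ if $\m$ is countably generated and $d=1$ otherwise. Every
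$J\in\mathcal J$ is generated by a regular sequence of length $d$, so
\eqref{eq:colimit} shows that $W(k)$ has flat dimension at most $d$. Since
$J$ annihilates $W(k)$, the Koszul resolution gives
$\Tor_d^A(A/J,W(k))\cong W(k)\neq0$. This proves (ii).

For (i), represent $C$ by a complex of free $A$-modules, and let
$M^\bullet$ be its termwise completion. By (D2), the complex $M^\bullet$ also
represents $C$. Choose a flat resolution $P_\bullet\to W(k)$ of finite
length. The total complex of $P_\bullet\otimes_AM^\bullet$ represents
$W(k)\Lotimes_AC$. By Proposition~\ref{prop:free}, each
$P_\bullet\otimes_AM^j$ is a resolution of $W(k)\otimes_AM^j$. Because
$P_\bullet$ is bounded, the total complex is quasi-isomorphic to
$W(k)\otimes_AM^\bullet$. The terms of this last complex are complete, again
by Proposition~\ref{prop:free}, so it is derived complete by (D1) and (D2).
\end{proof}

\section{Perfect rings}\label{sec:perfect}

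To pass from valuation rings to other perfect rings, we use the
Tor-independence theorem of Bhatt--Scholze \cite[Lemma~3.16]{BS}: if
$R\to R'$ and $R\to S$ are maps of perfect $\FF_p$-algebras, then
$\Tor_i^R(R',S)=0$ for $i>0$.

Call a radical ideal $I$ of a perfect ring $R$ \emph{admissible} if the
functor $W(R/I)\Lotimes_{W(R)}-$ preserves derived completeness. For a
perfect $R$-algebra $S$, the ring $S/IS=(R/I)\otimes_RS$ is perfect, so $IS$
is again radical.

\begin{proposition}\label{prop:base-change}
Let $I\subseteq R$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item For every perfect $R$-algebra $S$, the map
$W(R/I)\Lotimes_{W(R)}W(S)\to W(S/IS)$ is an isomorphism, and $IS$ is
admissible in $S$.
\item If $I'\supseteq I$ is a radical ideal and $I'/I$ is admissible in
$R/I$, then $I'$ is admissible.
\end{enumerate}
\end{proposition}

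\begin{proof}
The source and target of the map in (i) are derived complete. Witt rings of
perfect rings are $p$-torsion-free, so applying $-\Lotimes_{\ZZ}\FF_p$ gives
the map $(R/I)\Lotimes_RS\to S/IS$. This is an isomorphism by
Tor-independence, and (D3) proves the first assertion. It follows that
\[
W(S/IS)\Lotimes_{W(S)}C\simeq W(R/I)\Lotimes_{W(R)}C
\]
for every complex $C$ of $W(S)$-modules. Hence $IS$ is admissible. Part (ii)
follows by composing the two base change functors.
\end{proof}

\begin{proposition}\label{prop:line}
The ideal $I_0=(T^{1/p^\infty})$ of $R_0=\FF_p[T^{1/p^\infty}]$ is
admissible.
\end{proposition}

\begin{proof}
Let $V$ be the localization of $R_0$ at $I_0$. It is a perfect valuation
ring with residue field $\FF_p$. Put $A_0=W(R_0)\subseteq A=W(V)$.

The element $[T]$ is a nonzerodivisor in $A_0$ and in $A$, and
$R_0/(T)=V/(T)$. Applying (D3) to the two Koszul complexes of $[T]$ gives
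$A_0/([T])=A/([T])$. Thus $[T]$ acts invertibly on $A/A_0$. Since it acts as
zero on $\ZZ_p=W(R_0/I_0)$, we obtain $\ZZ_p\Lotimes_{A_0}(A/A_0)=0$. In
other words,
\begin{equation}\label{eq:localize}
\ZZ_p\Lotimes_{A_0}A\simeq\ZZ_p.
\end{equation}

Let $C$ be a derived complete complex of $A_0$-modules, and put
$C'=C\Lotimes_{A_0}A_0/([T])$. This is a complex of $A/([T])$-modules, and it
is derived complete because it is the cone of $[T]$ on $C$. By
\eqref{eq:localize} and Theorem~\ref{thm:valuation}(i), the complex
\[
\ZZ_p\Lotimes_{A_0}C'\simeq\ZZ_p\Lotimes_AC'
\]
is derived complete. The left side is the cone of the zero endomorphism of
$\ZZ_p\Lotimes_{A_0}C$. Hence $\ZZ_p\Lotimes_{A_0}C$ is a direct summand of a
derived complete complex, and (D1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Part (i) says that $I$ is admissible. This is trivial if $I=0$. For the
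maximal ideal of a valuation ring that is not a field, it is
Theorem~\ref{thm:valuation}(i).

Suppose that $I=\sqrt{(t_1,\ldots,t_d)}$ with $d\geq1$. The map $R_0\to R$
sending $T$ to $t_1$ satisfies $I_0R=\sqrt{(t_1)}$. This ideal is admissible
by Propositions~\ref{prop:line} and~\ref{prop:base-change}(i). Induction on
$d$ and Proposition~\ref{prop:base-change}(ii) show that $I$ is admissible.

Part (ii) now follows from Proposition~\ref{prop:base-change}(i). Taking
$S=R/I$ in (ii) gives $W(R/I)\Lotimes_{W(R)}W(I)=0$. Tensoring the exact
sequence
\[
0\longrightarrow W(I)\longrightarrow W(R)\longrightarrow W(R/I)
\longrightarrow0
\]
with $W(I)$ then proves (iii).
\end{proof}

\begin{remark}[Flatness]
If $\m$ is countably generated, as it is whenever $V$ has rank one, then
$\MM\otimes_A\MM\cong\MM$ is not flat, by Theorem~\ref{thm:valuation}(ii).
So $(A,\MM)$ satisfies the idempotence axiom of \cite{GR}, but not the
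flatness hypothesis that is often added to it. The main consequence of that
hypothesis holds nonetheless: one has $W(k)\Lotimes_AW(k)\simeq W(k)$, so
$A\to W(k)$ is a derived localization in the sense of
Hebestreit--Scholze \cite{HS}.
\end{remark}

\begin{remark}[Arbitrary radical ideals]
Theorem~\ref{thm:almost}(i) does not hold for all radical ideals. Let $R$
be the perfection of the polynomial ring over $\FF_p$ in variables
$x_{n,j}$, where $n\geq1$ and $1\leq j\leq n^2$. Let $I$ be the ideal of the
origin, and let $M$ be the completion of the free $W(R)$-module with basis
$e_{n,j}$.

Suppose that $I$ is admissible. Then $W(I)M\subseteq M$ is complete by (D1)
and (D2), so it contains $\sum_{n,j}p^n[x_{n,j}]e_{n,j}$. Hence all the
elements $p^n[x_{n,j}]$ lie in a single ideal
$(g_1,\ldots,g_d)\subseteq W(I)$. Let $I_n\subseteq I$ be the radical of the
ideal generated by the first $n+1$ coordinates of $g_1,\ldots,g_d$. Passing
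to $W(R/I_n)/(p^{n+1})$ shows that $x_{n,j}\in I_n$ for all $j$. After the
other variables are set equal to zero, the origin of affine $n^2$-space is
cut out by $d(n+1)$ equations. For large $n$ this contradicts Krull's height
theorem. We do not know whether $W(I)$ is idempotent for every radical
ideal $I$.
\end{remark}

\section{Localization and coherence}\label{sec:coherence}

We return to $A=W(V)$. Fix a linear map $A^m\to A^n$ with $m\geq1$, and let
$\cK$ be its kernel. Proposition~\ref{prop:at-M} shows that the finite
generation of $\cK$ can be tested at the prime $\MM$, and
Proposition~\ref{prop:away} shows that in rank one it is automatic away from
$\MM$.

\begin{proposition}\label{prop:at-M}
If $\cK_{\MM}$ is finitely generated over $A_{\MM}$, then $\cK$ is finitely
generated over $A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel}, $\overline{\cK}$ is a submodule of $V^m$. Put
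\[
\rho=\dim_K(\overline{\cK}\otimes_VK),\qquad
\sigma=\dim_k(\overline{\cK}\otimes_Vk).
\]
Then $\sigma\leq\rho$ by Lemma~\ref{lem:submodules}(i). Choose
$e_1,\ldots,e_\sigma\in\cK$ lifting a basis of $\overline{\cK}\otimes_Vk$,
and consider
\[
Q=\cK\big/\bigl(\MM\cK+Ae_1+\cdots+Ae_\sigma\bigr).
\]
Since $\cK$ is complete, Theorem~\ref{thm:valuation}(i) and (D1) show that
$\cK/\MM\cK=H^0(W(k)\Lotimes_A\cK)$ is derived complete. Hence so is $Q$. The
choice of the $e_i$ gives $Q=pQ$, and therefore $Q=0$ by (D3).

Now localize at $\MM$. Because $\cK_{\MM}$ is finitely generated, Nakayama's
lemma shows that it is generated by $e_1,\ldots,e_\sigma$. Thus $\cK$ has
rank at most $\sigma$. On the other hand, choose $\rho$ linearly independent
elements of $\overline{\cK}$. Their lifts to $\cK$ are linearly independent
over the domain $A$, since some $\rho\times\rho$ minor is nonzero modulo
$p$. So $\rho\leq\sigma$, and equality holds. By
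Lemma~\ref{lem:submodules}(i), the module $\overline{\cK}$ is finite free,
and Lemma~\ref{lem:kernel} shows that $\cK$ is finitely generated.
\end{proof}

\begin{proposition}\label{prop:away}
Suppose that $V$ has rank one, and let $f_1,\ldots,f_s\in\MM$. There is a
submodule $N\subseteq\cK$, generated by $2m$ elements, such that
$f_i\cK\subseteq N$ for all $i$.
\end{proposition}

\begin{proof}
As in \eqref{eq:expansion}, choose a sparse sequence $\yy$ such that
\[
f_i=\sum_{j\geq0}p^{2j}[y_j]^5c_{i,j},\qquad c_{i,j}\in A,
\]
for all $i$. By Lemma~\ref{lem:submodules}(ii), each $y_j\overline{\cK}$ lies
in a submodule of $\overline{\cK}$ generated by $m$ elements. Lifting these
elements gives a $y_j$-surjective map $E_j\colon A^m\to\cK$. The module
$\cK$ is complete, so Theorem~\ref{thm:lifting} applies with $M=\cK$ and
$r=m$. The resulting submodule $N$ is generated by $2m$ elements, and it
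contains
\[
f_ix=\sum_{j\geq0}p^{2j}[y_j]^5(c_{i,j}x)
\]
for every $x\in\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherence}]
Since $p\notin\MM$, the ring $A_{\MM}$ is a localization of $A[1/p]$. Hence
coherence of $A$ implies that of $A[1/p]$, which implies that of $A_{\MM}$.
Conversely, suppose that $A_{\MM}$ is coherent. For every kernel $\cK$ as
above, $\cK_{\MM}$ is then finitely generated, and so is $\cK$ by
Proposition~\ref{prop:at-M}. This proves (i).

The first assertion of (ii) is Proposition~\ref{prop:away}. It implies that
$\cK[1/f]$ is finitely generated for $f\in\MM$. Every finite matrix over
$A[1/f]$ is a unit multiple of a matrix with entries in $A$, so $A[1/f]$ is
coherent.
\end{proof}

\begin{corollary}
Suppose that $V$ has rank one and that $A$ is not coherent; for example,
take $K=\mathbf C_p^\flat$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt,topsep=3pt]
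\item For $f\in A$, the ring $A[1/f]$ is coherent if and only if $f\in\MM$.
\item The local ring $A_{\mathfrak q}$ fails to be coherent for exactly two
primes $\mathfrak q$, namely $\MM$ and the maximal ideal $\MM+(p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:coherence}(i), the ring $A_{\MM}$ is not coherent. It is
a localization of $A[1/f]$ when $f\notin\MM$, and of $A_{\mathfrak q}$ when
$\mathfrak q\supseteq\MM$, so none of these rings is coherent. If $f\in\MM$,
then $A[1/f]$ is coherent by Theorem~\ref{thm:coherence}(ii). If
$\mathfrak q\not\supseteq\MM$, then $A_{\mathfrak q}$ is a localization of
such a ring. Finally, exactly two primes contain $\MM$, because
$A/\MM=W(k)$ is a discrete valuation ring.
\end{proof}

\end{document}
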